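\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[Parabolic Lane--Emden systems]{Failure of the Liouville theorem for subcritical parabolic Lane--Emden systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B53; Secondary 35K58, 35B33, 35B44}
\keywords{Parabolic Lane--Emden system, Liouville theorem, entire solutions, Sobolev critical exponent, type II blow-up}

\begin{document}
\begin{abstract}
We prove that the cooperative system $\partial_tu_j-\Delta u_j=u_{j-1}^p$, $j\in\Z/m\Z$, has bounded positive entire solutions below the Sobolev exponent $p_S(n)$, where it has no positive steady states. This holds in every dimension $n\ge1$, for every $p$ in an interval $(p_0(n),p_S(n))$, and for all sufficiently large $m$. For the same systems, blow-up can be incomplete, global solutions obey no a priori bound, and solutions with bounded initial data can exceed any prescribed blow-up rate. Thus the parabolic theory of the subcritical range, unlike the elliptic one, does not extend from gradient systems to cooperative systems, even on the line.
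\end{abstract}
\maketitle

\section{Introduction}
We construct entire solutions of the parabolic Lane--Emden system
\begin{equation}\label{sys}
 \partial_tu_j-\Delta u_j=u_{j-1}^p\qquad\text{in }\R^n\times\R,\qquad j\in\Z/m\Z,
\end{equation}
for exponents $1<p<p_S(n)$, where
\[
 p_S(n)=\begin{cases}\frac{n+2}{n-2},&n\ge3,\\ +\infty,&n=1,2.\end{cases}
\]
All solutions are nonnegative, and we write $\|u(t)\|=\max_j\|u_j(\cdot,t)\|_\infty$.

For $m=1$, Gidas and Spruck \cite{GS} excluded positive steady states when $p<p_S(n)$. After partial results of Bidaut-V\'eron \cite{BV} and of Pol\'a\v cik and Quittner \cite{PQ}, Quittner \cite{Q21} excluded all positive entire solutions in the same range. By the work of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, his theorem gives universal bounds for global solutions and the type~I blow-up rate $(T-t)^{-1/(p-1)}$. In this range, bounded backward self-similar profiles are constant \cite{GK} and blow-up is complete \cite{BC}. For supercritical exponents the picture is different. Galaktionov and V\'azquez \cite{GV} found peaking solutions, which blow up and at once become regular again, and Fila and Yanagida \cite{FY} found entire solutions that tend to zero as $t\to\pm\infty$.

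For elliptic systems, the maximum principle is enough to reach the Sobolev exponent. When $n\ge3$ and $p<p_S(n)$, the method of moving spheres excludes positive steady states of cooperative systems such as \eqref{sys}; see Reichel and Zou \cite{RZ}. When $n\le2$, there are not even positive stationary supersolutions. For two equations with different exponents, the Lane--Emden conjecture was recently proved by OpenAI \cite{OAI}.

For parabolic systems, the results that reach $p_S(n)$ use either an energy or a reduction to one equation. Quittner \cite{Q21} showed that, for a class of homogeneous gradient systems with $p<p_S(n)$, the elliptic Liouville theorem implies the parabolic one. Phan and Souplet \cite{PS} treated cooperative Gross--Pitaevskii systems with a symmetric coupling matrix in part of the subcritical range. Guo, Wang and Yuan \cite{GWY} reached the whole range and allowed H\'enon weights, by combining the method of \cite{OAI} with local energy identities. For certain two-component systems one can prove that the components are proportional \cite{Q16}. The counterexamples of Bian and Yang \cite{BY} concern competitive gradient systems and are stationary, so there the elliptic theorem already fails.

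This leaves the question whether the energy is needed, or whether cooperativity suffices as it does for steady states. The basic test is the Lane--Emden system. Its parabolic theory goes back to Escobedo and Herrero \cite{EH} and to Andreucci, Herrero and Vel\'azquez \cite{AHV}. For $m$ equations, Fila and Quittner \cite{FQ} proved the type~I rate under a condition of Fujita type, which for \eqref{sys} reads $p\le1+\frac2n$.

Our first result answers the question in every dimension.

\begin{theorem}\label{thm1}
Let $n\ge1$. There is $p_0(n)<p_S(n)$ with the following property. For every $p\in(p_0(n),p_S(n))$ there is $m_0(n,p)$ such that, for every $m\ge m_0(n,p)$, system \eqref{sys} has a positive classical entire solution with
\[
 \|u(t)\|\le C(1+|t|)^{-\frac1{p-1}}\qquad(t\in\R).
\]
\end{theorem}

The other main features of the subcritical theory fail as well.

\begin{theorem}\label{thm2}
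Let $n,p,m$ be as in Theorem~\ref{thm1}.
\begin{enumerate}
\item[(i)] The integral form of \eqref{sys} has a solution $U$ on $\R^n\times\R$ that blows up as $t\uparrow0$, is classical for $t\ne0$, and satisfies $\|U(t)\|\le C|t|^{-1/(p-1)}$. It is discretely self-similar and is not constant in $x$.
\item[(ii)] There are global classical solutions $u^i$ of the Cauchy problem such that
\[
 \sup_i\|u^i(0)\|<\infty,\qquad \sup_{0<t<1}\|u^i(t)\|\to\infty\quad(i\to\infty).
\]
\item[(iii)] For every function $\Phi:(0,1)\to(0,\infty)$, there is a classical solution with bounded initial data and maximal existence time $1$ in $L^\infty$ such that
\[
 \limsup_{t\uparrow1}\frac{\|u(t)\|}{\Phi(t)}=\infty.
\]
In particular, type~II blow-up occurs.
\end{enumerate}
\end{theorem}

\begin{remark}
Restrictions on both $p$ and $m$ are necessary. The sum $z=\sum_ju_j$ satisfies $z_t-\Delta z\ge m^{1-p}z^p$, so there is no positive entire solution for $p\le1+\frac2n$. For $m=2$, the function $z=|u_1-u_2|$ satisfies $z_t-\Delta z\le-z^p$. Hence $u_1=u_2$ for entire solutions, and \cite{Q21} applies. We do not determine the best values of $p_0$ and $m_0$, and we do not treat two equations with different exponents. In part (iii), the large values are taken at points that tend to spatial infinity.
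\end{remark}

Both theorems follow from the existence of one peaking solution. We build it by regarding \eqref{sys} as an infinite chain, in which each component is a moved copy of the preceding one, and then closing the chain after $m$ steps.

For $n=1$ and large $p$, each component is a space-time pulse that generates a narrower pulse in the next component. The case $n=2$ follows by adding a variable. Discretely self-similar singularities are also known for Emden--Fowler ordinary differential equations of high order \cite{Ko}.

For $n\ge3$ and $p$ near $p_S(n)$, each component is an Aubin--Talenti bubble that pursues the preceding one. The motion produces a term in the Pohozaev balance whose sign compensates for subcriticality. The closed chain is a rotating ring, and a reflection argument shows that the ring shrinks. The use of many bubbles on a circle, with their number as the large parameter, comes from elliptic constructions such as \cite{WY,DMPP}.

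Section~\ref{s2} defines peaking solutions and gives two estimates for heat potentials. Sections~\ref{s3} and~\ref{s4} contain the two constructions; they are independent, and each has its own notation. Section~\ref{s5} deduces the theorems. The letters $C,c$ stand for positive constants whose values may change.

\section{Peaking solutions and preliminary estimates}\label{s2}
Set $\kappa=\frac2{p-1}$. Let $G(x,t)$ be the heat kernel, extended by zero for $t\le0$, and let $*$ denote convolution in space and time. A nonnegative $U=(U_j)_{j\in\Z/m\Z}$ is called a \emph{peaking solution} if, for some $C>0$ and $L>1$,
\begin{gather}
 U_j=G*U_{j-1}^p,\qquad \|U(t)\|\le C|t|^{-\kappa/2}\qquad(t\ne0),\label{P1}\\
 U(x,t)=L^\kappa U(Lx,L^2t),\label{P2}\\
 U(\cdot,-1)\not\equiv0,\qquad U(x,-1)\to0\quad(|x|\to\infty).\label{P3}
\end{gather}
By parabolic regularity, $U$ solves \eqref{sys} classically for $t\ne0$. By \eqref{P2} and \eqref{P3}, it is unbounded as $t\uparrow0$.

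For $n=1$, put $r=1+|x|+|t|^{1/2}$ and
\[
 [f]_\gamma=\max_{i+l\le3}\|r^{\gamma+i+2l}\partial_x^i\partial_t^lf\|_{L^\infty(\R^2)}.
\]

\begin{lemma}\label{pot1}
For $n=1$, we have $[G*f]_1+\|r\,(G*|f|)\|_\infty\le C([f]_3+\|f\|_1)$.
\end{lemma}

\begin{proof}
Fix a point $z_0$ and put $r_0=r(z_0)$. Let $\zeta$ be a standard cutoff, equal to one within parabolic distance $r_0/4$ of $z_0$ and zero beyond distance $r_0/2$. In $G*(\zeta f)$, let the derivatives fall on $\zeta f$. They are at most $C[f]_3r_0^{-3-i-2l}$, and the integral of $G$ over the relevant set is at most $r_0^2$. In $G*((1-\zeta)f)$, let them fall on $G$, where they are at most $Cr_0^{-1-i-2l}$. The same splitting applies to $|f|$.
\end{proof}

For $n\ge3$ and $p$ near $p_S(n)$, put $q=n/\kappa$. Then $q/p=n/(\kappa+2)>1$. We write $\|\cdot\|_{s,\infty}$ for the norm of the weak space $L^{s,\infty}(\R^n)$. The next lemma is a form of an estimate of Meyer and Yamazaki; see \cite{Ya}.

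\begin{lemma}\label{pot2}
Suppose that $\|f(s)\|_{q/p,\infty}\le A$ and $\|e^{s\Delta}f(s)\|_\infty\le Bs^{-1-\kappa/2}$ for $s>0$. Then
\[
 \Bigl\|\int_0^\infty e^{s\Delta}f(s)\dd s\Bigr\|_{q,\infty}\le CA^{1/p}B^{1-1/p}.
\]
The first hypothesis implies the second with $B=CA$. The constants are uniform for $p$ near $p_S(n)$.
\end{lemma}

\begin{proof}
Given $\ell>0$, take $s_0=C(B/\ell)^{p-1}$ so that the integral over $(s_0,\infty)$ is bounded by $\ell/2$. The integral over $(0,s_0)$ has norm at most $CAs_0$ in $L^{q/p,\infty}$. Hence the full integral exceeds $\ell$ in absolute value on a set of measure at most $(CAB^{p-1}\ell^{-p})^{q/p}$. The second assertion is the $L^{q/p,\infty}$--$L^\infty$ estimate for the heat semigroup.
\end{proof}

\section{A cascade of pulses in dimension one}\label{s3}
The goal of this section is the following result.

\begin{proposition}\label{prop1}
Let $n=1$. If $p$ is sufficiently large and $m\ge m_0(p)$, then there is a peaking solution.
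\end{proposition}

\subsection{Renormalization of one pulse.}
Set
\[
 \gamma(y,t)=e^{-y^2-t^2},\qquad \|\phi\|_*=\max_{|\alpha|\le3}\|(1+|y|+|t|)^{10}\partial^\alpha\phi\|_{L^\infty(\R^2)}.
\]
For a small absolute constant $\varepsilon_0$, let $\mathcal K$ be the set of triples $(\phi,\omega,e)$, with $\phi$ and $e$ even in the space variable, such that
\begin{equation}\label{K}
 \phi\ge0,\qquad \|\phi-\gamma\|_*\le\varepsilon_0,\qquad p^{-3/4}\le\omega\le p^{-1/4},\qquad [e]_1\le p^{-1}.
\end{equation}
Third derivatives are understood almost everywhere, so $\mathcal K$ is convex and compact in $C^2_{\rm loc}\times\R\times C^2_{\rm loc}$. To a triple we associate
\[
 g(x,t)=\omega^{-1}\phi(x/\omega,t),\qquad w=G*g+e.
\]
The model for $w$ is the potential of a source on the line $x=0$:
\[
 w_*(x,t)=\sqrt\pi\int_0^\infty G(x,s)e^{-(t-s)^2}\dd s.
\]
This function is positive, strictly decreasing in $|x|$, and tends to zero at infinity. One integration by parts shows that $F=w_*(0,\cdot)$ satisfies
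\[
 F''+2tF'+F=0.
\]
Thus $F''<0$ at every critical point. It follows that $F$ has exactly one critical point $\bar t$, and $(0,\bar t)$ is the only maximum point of $w_*$.

\begin{lemma}\label{laplace}
If $\varepsilon_0$ is small and $p$ is large, then for every triple in $\mathcal K$ the function $w(0,\cdot)$ has a unique maximum point $t_0$, and $w_{xx},w_{tt}<0$ at $(0,t_0)$. Define
\begin{gather*}
 M=w(0,t_0),\qquad \xi=\Bigl(\frac{2M}{p|w_{xx}(0,t_0)|}\Bigr)^{1/2},\qquad \lambda=\Bigl(\frac{2M}{p|w_{tt}(0,t_0)|}\Bigr)^{1/4},\\
 \omega'=\xi/\lambda,\qquad \phi'(y,s)=M^{-p}|w(\xi y,t_0+\lambda^2s)|^p.
\end{gather*}
Then $M\asymp1$, $\lambda\asymp p^{-1/4}$, and $\phi',\omega'$ satisfy \eqref{K}.
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $p$, $\varepsilon_0$ or the triple. We have
\[
 \partial_t^l(G*g)(x,t)=\iint G(x-\omega y,s)\,\partial_t^l\phi(y,t-s)\dd y\dd s.
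\]
Since $G\le s^{-1/2}$ and $\int_0^\infty|G_x(x,s)|\dd s\le\frac12$, it follows that
\begin{equation}\label{w1}
 |\partial_t^l(w-w_*)|\le C(\varepsilon_0+p^{-1/4})\quad(l\le3),\qquad |\partial_x\partial_t^lw|\le C\quad(l\le2).
\end{equation}
Also $|w|\le C/r$. Indeed, for large $r$, at each point of integration either $G\le C/r$ or $1+|y|+|t-s|\ge cr$. The identity $w_{xx}=w_t-g+e_{xx}-e_t$ gives
\begin{equation}\label{w2}
 |w_{xx}+g|\le C,\qquad |w_{xxt}|\le C\omega^{-1},\qquad |w_{xxx}|\le C\omega^{-2}.
\end{equation}

We have $g\ge0$, and $g\ge c/\omega$ for $|x|\le\omega$, $|t-\bar t|\le1$. As $w$ is even, \eqref{w2} yields $w_x\le Cx-c\min\{x/\omega,1\}$ for $x\ge0$ and these $t$. Fix a sufficiently small square $Q$ centered at $(0,\bar t)$, and then take $\varepsilon_0$ small and $p$ large. By \eqref{w1}, the point $t_0$ is unique and close to $\bar t$, and
\begin{equation}\label{w3}
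 \begin{aligned}
 &0<w\le M-c(t-t_0)^2-c\min\{x^2/\omega,|x|\}&&\text{in }Q,\\
 &|w|\le(1-c)M&&\text{outside }Q.
 \end{aligned}
\end{equation}
Moreover, $-w_{tt}\asymp1$ and $-w_{xx}\asymp\omega^{-1}$ at $(0,t_0)$. Hence $\lambda\asymp p^{-1/4}$, $\xi\asymp(\omega/p)^{1/2}$, and
\[
 cp^{-5/8}\le\omega'\le Cp^{-3/8}.
\]
This proves the assertion about $\omega'$.

Put $v(y,s)=w(\xi y,t_0+\lambda^2s)/M$ and $H=p(v-1)$. The second-order Taylor polynomial of $H$ at the origin is $-y^2-s^2$. By \eqref{w1} and \eqref{w2}, the third derivatives of $H$ are bounded on $\R^2$ by
\[
 Cp\bigl(\xi^3\omega^{-2}+\xi^2\lambda^2\omega^{-1}+\xi\lambda^4+\lambda^6\bigr)\le Cp^{-1/8}.
\]
Therefore $\phi'=|1+H/p|^p\to\gamma$ in $W^{3,\infty}_{\rm loc}$ as $p\to\infty$, uniformly on $\mathcal K$. With $d=1+|y|+|s|$, we also have
\[
 |\partial^\alpha\phi'|\le Cd^6|v|^{p-3}\qquad(|\alpha|\le3).
\]
At points corresponding to $Q$, \eqref{w3} and $p\omega\ge1$ give $|v|^{p-3}\le Ce^{-cd}$. At the other points, $d\le Cpr^2$ and
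\[
 |v|^{p-3}\le C(1-c)^{p-43}r^{-40}\le Cd^{-20}.
\]
Thus $\|\phi'-\gamma\|_*\to0$ uniformly on $\mathcal K$.
\end{proof}

\subsection{Closing the chain.}
Fix $p\ge6$ so large that Lemma~\ref{laplace} applies and $\lambda\le\frac12$. From now on the constants may depend on $p$, but not on $m$ or the triple. Define
\[
 D(x,t)=(\lambda x,t_0+\lambda^2t),\qquad Sv=\lambda^{-\kappa}v\circ D^{-1},\qquad L=\lambda^{-m}\ge2^m.
\]
The map $D$ fixes $(0,t_*)$, where $t_*=t_0/(1-\lambda^2)$. Put $\rho=|x|+|t-t_*|^{1/2}$, so that $r\asymp1+\rho$, and set
\[
 w_l=S^{lm}w,\qquad P_l=\sum_{i\le l}w_i,\qquad P=\sum_{i\in\Z}w_i.
\]
Lemma~\ref{pot1} gives $[w]_1\le C$. Since $0<\kappa<1$,
\begin{equation}\label{sum}
 |P|\le C\sum_{l\in\Z}\frac{L^{l\kappa}}{1+L^l\rho}\le C\rho^{-\kappa},\qquad S^mP=P.
\end{equation}

We divide the source $|P|^p$ among the scales. Let $\chi$ be a smooth cutoff, even in $x$, equal to one for $|x|+|t|^{1/2}\le1$ and to zero for $|x|+|t|^{1/2}\ge2$. For $L^{-1}\le\eta\le1$, let $R_l=\eta L^{1-l}$ and
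\[
 \chi_l=\chi\Bigl(\frac x{R_l},\frac{t-t_*}{R_l^2}\Bigr),\qquad \Theta_l=\chi_l\bigl(|P|^p-|P_{l-1}|^p\bigr),\qquad f=\Theta_0-\Theta_1.
\]
Then $\Theta_{l+1}=L^2S^m\Theta_l$. Away from $(0,t_*)$, we have $\Theta_l\to0$ as $l\to+\infty$ and $\Theta_l\to|P|^p$ as $l\to-\infty$. Consequently,
\begin{equation}\label{tele}
 |P|^p=\sum_{l\in\Z}L^{2l}S^{lm}f.
\end{equation}

\begin{lemma}\label{cross}
We have
\[
 [f-|w|^p]_3+\|f-|w|^p\|_1\le C\eta^2+C_\eta(L^{-\kappa}+L^{\kappa-1}).
\]
\end{lemma}

\begin{proof}
Write $v=O(\Psi)$ if $|\partial_x^i\partial_t^lv|\le C\Psi r^{-i-2l}$ for $i+l\le3$, and use $O_\eta$ if the constant depends on $\eta$. Put $b=P_{-1}$. On the support of $\chi_0$ we have $r\le C\eta L$. There the bound $[w]_1\le C$ gives
\[
 w=O(r^{-1}),\qquad b=O(L^{-\kappa}),\qquad P-P_0=O_\eta(L^{\kappa-1}r^{-1})\quad\text{if }\rho\ge\eta.
\]
Now
\[
 f-|w|^p=-(1-\chi_0)|w|^p+\chi_0\bigl(|w+b|^p-|w|^p-|b|^p\bigr)+(\chi_0-\chi_1)\bigl(|P|^p-|P_0|^p\bigr).
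\]
The first term is $O(r^{-p})$ and vanishes for $\rho\le\eta L$. It contributes at most $C(\eta L)^{3-p}$. The second term equals
\[
 p(p-1)\chi_0wb\int_0^1\!\!\int_0^1|sw+s'b|^{p-2}\dd s\dd s'=O\bigl(L^{-\kappa}r^{1-p}+L^{-2}r^{-1}\bigr).
\]
Since $\{r\le R\}$ has measure at most $CR^3$, it contributes at most $C(L^{-\kappa}+\eta^2)$. The third term vanishes for $\rho\le\eta$ and is
\[
 O_\eta\bigl(L^{\kappa-1}r^{-1}(r^{1-p}+L^{-2})\bigr).
\]
It contributes at most $C_\eta L^{\kappa-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Define
\[
 e'=(\omega'M^p)^{-1}\,G*\bigl((f-|w|^p)\circ D\bigr).
\]
Choose first $\eta$ small and then $m_0$ large. Lemmas~\ref{pot1} and~\ref{cross} give $[e']_1\le p^{-1}$ for $m\ge m_0$. Thus $(\phi,\omega,e)\mapsto(\phi',\omega',e')$ maps $\mathcal K$ into itself.

This map is continuous. Indeed, along a convergent sequence of triples, $w$ converges in $C^2_{\rm loc}$, so $t_0,M,\xi,\lambda$ converge. By dominated convergence, $\phi'$ and $e'$ converge pointwise, which suffices because $\mathcal K$ is compact. The Schauder--Tychonoff theorem gives a fixed point.

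At the fixed point, $g=(\omega'M^p)^{-1}|w|^p\circ D$. Hence $w=(\omega'M^p)^{-1}G*(f\circ D)$, that is,
\[
 Sw=A\,G*f\qquad\text{for some }A>0.
\]
Apply $S^{lm}$ and sum over $l$, using $S^{lm}(G*f)=G*(L^{2l}S^{lm}f)$. The sums and integrals converge absolutely, by Lemma~\ref{pot1} and \eqref{sum}. In view of \eqref{tele},
\[
 SP=A\,G*|P|^p.
\]
In particular, $P\ge0$. The functions $U_j=A^{1/(p-1)}S^jP$ therefore satisfy $U_j=G*U_{j-1}^p$ and $U_{j+m}=U_j$.

Finally, \eqref{w1} gives $w(0,t_*-1)\ge c$ if $\varepsilon_0$ was chosen small and $p$ large. At this point $|P-w|\le C(L^{-\kappa}+L^{\kappa-1})$, so $P(0,t_*-1)>0$ for large $m$. After a translation of time by $t_*$, \eqref{sum} gives the remaining assertions in \eqref{P1}--\eqref{P3}.
\end{proof}

\section{A rotating ring of bubbles in dimensions $n\ge3$}\label{s4}
We now prove the counterpart of Proposition~\ref{prop1}.

\begin{proposition}\label{prop2}
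Let $n\ge3$ and $p=p_S(n)-\varepsilon$. If $\varepsilon>0$ is sufficiently small and $m\ge m_0(n,p)$, then there is a peaking solution.
\end{proposition}

Write $p_S=p_S(n)$ and $2^*=\frac{2n}{n-2}$, so that $q=2^*-n\varepsilon/2$. All functions in this section are even in each of $x_3,\dots,x_n$. Set
\begin{gather*}
 W=\Bigl(\frac{\sqrt{n(n-2)}}{1+|x|^2}\Bigr)^{\frac{n-2}2},\qquad V=p_SW^{p_S-1}=\frac{n(n+2)}{(1+|x|^2)^2},\\
 Z_0=\tfrac{n-2}2W+x\cdot\nabla W,\qquad Z_1=\partial_1W,\qquad Z_2=\partial_2W.
\end{gather*}
Then $-\Delta W=W^{p_S}$. In our symmetry class, the solutions of $-\Delta Z=VZ$ in $\dot H^1(\R^n)$ are the linear combinations of $Z_0,Z_1,Z_2$; see \cite{BE}. The functions $W,Z_0,Z_1,Z_2$ are orthogonal in $L^2(V\dd x)$.

\subsection{The profile equation and its reduction.}
Let $\theta=(\varepsilon,h,b,k)$ be small, where $\varepsilon,h,k\ge0$ and $b=b_1e_1+b_2e_2$. Here $h$ is the spacing of the bubbles, $b$ is their velocity, and $k$ is the curvature of the ring. Put
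\[
 \mu=-kb_2,\qquad I=\{t:2\mu t<1\},\qquad \lambda(t)=\sqrt{1-2\mu t}.
\]
Let $O_\varphi$ be the rotation of the $(x_1,x_2)$-plane with $O_\varphi e_2=\cos\varphi\,e_2+\sin\varphi\,e_1$. For $k>0$, $j\in\Z$ and $t\in I$, define
\[
 M_{j,t}x=x_0+\lambda(t)^{-1}O_{\varphi_j(t)}(x-x_0),\qquad x_0=-\frac{e_2}k,\qquad \varphi_j(t)=jkh-kb_1\int_0^t\lambda^{-2}.
\]
These maps extend continuously to $k=0$ by $M_{j,t}x=x+jhe_1-tb$. Set
\[
 Tf=\int_{\inf I}^0e^{|t|\Delta}\bigl[\lambda(t)^{-\kappa-2}f\circ M_{-1,t}\bigr]\dd t.
\]
For $h=0$ and $b=0$, this is $T_0=(-\Delta)^{-1}$. If $t'=t+\lambda(t)^2s$, then $\lambda(t')=\lambda(t)\lambda(s)$ and $M_{j-1,t'}=M_{-1,s}\circ M_{j,t}$. Hence any solution of $w=T(w^p)$ gives functions
\begin{equation}\label{ring}
 u_j(t)=\lambda(t)^{-\kappa}w\circ M_{j,t}\qquad\text{with}\qquad u_j(t)=\int_{\inf I}^te^{(t-s)\Delta}u_{j-1}^p(s)\dd s.
\end{equation}
If $kh=2\pi/m$, then $u_{j+m}=u_j$.

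Fix $q_-<2^*<q_+$ sufficiently close to $2^*$, and let
\[
 X=L^{q,\infty}\cap L^\infty,\qquad Y=L^{q/p,\infty}\cap L^\infty,\qquad X_\pm=L^{q_\pm}\cap L^\infty.
\]
For small $\varepsilon$, the embeddings $X_-\subset X\subset X_+$ hold with uniform constants.

\begin{lemma}\label{Tlem}
For small $\theta$, we have $\|Tf\|_X+\|\nabla Tf\|_\infty\le C\|f\|_Y$. For each $K>0$,
\[
 \sup\{\|(T-T_0)f\|_X:|f|\le\one_{B_K}\}\to0\qquad(\theta\to0).
\]
\end{lemma}

\begin{proof}
The function $f_t=\lambda(t)^{-\kappa-2}f\circ M_{-1,t}$ has the same $L^{q/p,\infty}$ norm as $f$. Thus Lemma~\ref{pot2} bounds $\|Tf\|_{q,\infty}$. For the supremum norms of $Tf$ and $\nabla Tf$, use $\|f_t\|_\infty\le C\|f\|_\infty$ when $|t|\le1$ and the $L^{q/p,\infty}$ norm when $|t|\ge1$.

If $|f|\le\one_{B_K}$ and $|t|\ge s_1$, then
\[
 \|e^{|t|\Delta}f_t\|_\infty\le C_K|t|^{-n/2}\lambda(t)^{n-2-\kappa}\le C_K(s_1^{-1}+2|\mu|)^{\frac{n-2-\kappa}2}|t|^{-1-\kappa/2}.
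\]
By Lemma~\ref{pot2}, these times contribute little in $X$ to $Tf$ and to $T_0f$ when $s_1$ is large and $\theta$ is small. For fixed $t<0$, we have $e^{|t|\Delta}(f_t-f)\to0$ in $L^1\cap L^\infty$, uniformly in $f$. Dominated convergence on $(-s_1,0)$ completes the proof.
\end{proof}

For $F\in X_+$, consider the linear problem
\begin{equation}\label{lin}
 \psi-T_0(V\psi)-\sum_{i=0}^2a_iZ_i=F,\qquad \int VZ_i\psi=0\quad(i=0,1,2).
\end{equation}
Since $V=O(|x|^{-4})$, the Hardy--Littlewood--Sobolev inequality and elliptic regularity show that $\psi\mapsto T_0(V\psi)$ is compact from $X_+$ to $X_-$. If $F=0$, testing with $VZ_i$ gives $a=0$, and nondegeneracy gives $\psi=0$. By the Fredholm alternative, \eqref{lin} has a bounded solution operator $\mathcal B:F\mapsto(\psi,a)$ on $X_+$. Since $\|\psi-F\|_{X_-}\le C\|F\|_{X_+}$, it is also bounded on $X$, uniformly in $\varepsilon$.

\begin{lemma}\label{red}
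Let $\mathcal E=T(W^p)-W$. For small $\theta$, there are $\psi\in X$ and $a\in\R^3$ such that $w=W+\psi$ satisfies
\begin{equation}\label{proj}
 w=T(w_+^p)+\sum_{i=0}^2a_iZ_i,\qquad \int VZ_i\psi=0\quad(i=0,1,2).
\end{equation}
The vector $a$ depends continuously on $\theta$. As $\theta\to0$,
\begin{equation}\label{first}
 \|\mathcal E\|_X\to0,\qquad \|(\psi,a)-\mathcal B\mathcal E\|_{X\times\R^3}=o(\|\mathcal E\|_X).
\end{equation}
\end{lemma}

\begin{proof}
The problem is $(\psi,a)=\mathcal B(\mathcal E+\mathcal N(\psi))$, where
\[
 \mathcal N(\psi)=T\bigl((W+\psi)_+^p-W^p-V\psi\bigr)+(T-T_0)(V\psi).
\]
The function $p(W+\psi)_+^{p-1}-V$ is small in $L^{n/2,\infty}\cap L^\infty$ when $\varepsilon$ and $\|\psi\|_X$ are small. So is $V\one_{\{|x|>K\}}$ when $K$ is large. By H\"older's inequality and Lemma~\ref{Tlem}, the Lipschitz constant of $\mathcal N$ on $\{\|\psi\|_X\le\varrho\}$ therefore tends to zero as $(\varrho,\theta)\to0$. In the same way, $\|\mathcal E\|_X\to0$. The contraction principle gives a solution, unique in a ball of fixed radius, and \eqref{first}.

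Let $\theta_l\to\theta$. The corresponding functions $w_l$ are uniformly bounded and Lipschitz. Along a subsequence they converge locally uniformly, and the multipliers converge. We can pass to the limit in \eqref{proj}, since the integrand defining $T((w_l)_+^p)$ is bounded by $C(1+|t|)^{-1-\kappa/2}$. By Fatou's lemma and \eqref{first}, the limit lies in the ball of uniqueness for $\theta$, provided the range of parameters is small enough. This proves continuity.
\end{proof}

Testing \eqref{proj} with $VZ_i$ gives
\begin{equation}\label{A}
 A_i:=\int VZ_i\,T(w_+^p)=-a_i\int VZ_i^2.
\end{equation}
We must choose the parameters so that these three numbers vanish.

\subsection{The balance for a straight chain.}
Set $\sigma=\int VZ_1^2\big/\int Z_1^2$. The positive sign in part (b) below is what allows $p$ to be subcritical.

\begin{lemma}\label{signs}
Let $k=0$ and $h\to0$, with $|b|\le2\sigma h$ and $\varepsilon\le h^{2/3}$.
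\begin{enumerate}
\item[(a)] We have
\[
 A_0\le-c\varepsilon+Ch,\qquad A_1=(b_1-\sigma h)\int Z_1^2+o(h),\qquad A_2=b_2\int Z_1^2+o(h).
\]
\item[(b)] If also $\varepsilon\le h^3$ and $b/h\to\sigma e_1$, then $A_0>0$ for small $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, the operator $T-T_0$ is the Fourier multiplier
\[
 \mathfrak m(\xi)=\frac{e^{-ih\xi_1}}{|\xi|^2-ib\cdot\xi}-\frac1{|\xi|^2},\qquad |\mathfrak m(\xi)|\le\frac C{|\xi|^2}\Bigl(h|\xi|+\min\Bigl\{1,\frac h{|\xi|}\Bigr\}\Bigr).
\]
Define $\delta>0$ by
\[
 \delta^2=h\quad(n=3),\qquad \delta^2=h^2\log(1/h)\quad(n=4),\qquad \delta^2=h^2\quad(n\ge5).
\]
Let $\eta$ be $(T-T_0)W^{p_S}$ or one of the functions $\eta_i=(T^*-T_0)(VZ_i)$. The Fourier transforms of $W^{p_S}$ and $VZ_i$ are continuous and rapidly decreasing. The bound for $\mathfrak m$, with the Plancherel and Sobolev inequalities, gives
\[
 \|\eta\|_{2^*}+\|\eta\|_\infty\le C\delta,\qquad \|\eta\|_\infty=o(\delta)\quad\text{if }n\le4.
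\]
Also $\|\eta\|_{q_-}\le C$, by the $L^1$--$L^{q_-}$ heat estimate and $q_->\frac n{n-2}$. Interpolation gives $\|\eta\|_X\le C\delta^{1-C\varepsilon}\le C\delta$, and $\|\eta\|_{X_+}=o(\delta)$ if $n\le4$. Since $\mathcal E=(T-T_0)W^{p_S}+O(\varepsilon)$ in $X$, \eqref{first} yields
\begin{equation}\label{psi}
 \|\psi\|_X\le C(\delta+\varepsilon),\qquad \|\psi\|_{X_+}\le o(\delta)+C\varepsilon\quad\text{if }n\le4.
\end{equation}

Put $N=w_+^p-W^p-pW^{p-1}\psi$. Then
\begin{equation}\label{N}
 |N|\le\begin{cases}C\min\{W^{p-2}\psi^2,|\psi|^p\},&p\le2,\\ C(W^{p-2}\psi^2+|\psi|^p),&p>2.\end{cases}
\end{equation}
Since $A_i=\int(Z_i+\eta_i)w_+^p$ and $\int VZ_i\psi=0$, we have
\begin{equation}\label{exp}
 A_i=\int Z_iW^p+\int VZ_i\,(T-T_0)W^{p_S}+E_i,
\end{equation}
where
\[
 E_i=\int\eta_i(W^p-W^{p_S}+pW^{p-1}\psi)+\int Z_i\bigl((pW^{p-1}-V)\psi+N\bigr)+\int\eta_iN.
\]
As $|Z_i|\le CW$, the first two integrals are bounded by $C(\varepsilon+\|\eta_i\|_{X_+}+\|\psi\|_{X_+})^2$. For the last one, \eqref{N} gives $\|N\|_Y\le C(\delta+\varepsilon)^{\min\{2,p\}}$. For each $\nu>0$, interpolation gives $\|\eta_i\|_s\le C\delta^{1-\nu}$ for some $s<2^*$, and $Y\subset L^{s'}$. Hence the last integral is $o((\delta+\varepsilon)^2)$. Therefore
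\begin{equation}\label{err}
 E_i=O(\varepsilon^2+\delta^2),\qquad E_i=O(\varepsilon^2)+o(\delta^2)\quad\text{if }n\le4.
\end{equation}
In every dimension, $E_i=o(h)$.

For $i=1,2$, the first integral in \eqref{exp} vanishes by parity. In the second, $|\widehat{VZ_i}(\xi)|\le C|\xi|$. By dominated convergence, we may replace $\mathfrak m$ by
\begin{equation}\label{m1}
 i(b\cdot\xi)|\xi|^{-4}-ih\xi_1|\xi|^{-2}
\end{equation}
with an error $o(h)$. This gives the formulas for $A_1$ and $A_2$.

For $i=0$, we have
\[
 \int Z_0W^p=\Bigl(\frac{n-2}2-\frac n{p+1}\Bigr)\int W^{p+1}\in[-C\varepsilon,-c\varepsilon].
\]
The second integral in \eqref{exp} is a positive multiple of $\int\widehat{VZ_0}\,\widehat{W^{p_S}}\operatorname{Re}\mathfrak m$, and
\begin{equation}\label{Re}
 \operatorname{Re}\mathfrak m=-\frac{(b\cdot\xi)^2}{|\xi|^2(|\xi|^4+(b\cdot\xi)^2)}+O\bigl(h^2(1+|\xi|^{-2})\bigr).
\end{equation}
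So that integral is $O(\delta^2)$, and (a) follows.

We next prove (b) for $n=3,4$. Since $\int VZ_0=-\frac{n-2}2\int W^{p_S}$, we have $\widehat{VZ_0}\,\widehat{W^{p_S}}\le-c$ on a ball $|\xi|\le c_1$. On this ball, the first term of \eqref{Re} contributes at least
\[
 c|b|^2\int_{|b|}^{c_1}s^{n-5}\dd s\ge c\delta^2.
\]
The other contributions are $O(h^2)=o(\delta^2)$. Together with \eqref{err}, this gives $A_0>0$.

It remains to prove (b) for $n\ge5$. Here $E_0$ has the same order as the main term, and we need the first correction exactly. Put
\[
 z=1+|x|^2,\qquad \tau=\frac2z-1,\qquad c_n=\frac{n(n+2)}{4(n+1)}.
\]
Let $\E$ be the mean for the probability measure proportional to $VZ_1^2\dd x$. Under this measure, $y=1/z$ has a density proportional to $(y(1-y))^{n/2}$ on $(0,1)$. Set $l_j=\E[z^j\log z]/\E z^j$. The Beta integral and its logarithmic derivative give, for $j<n/2$,
\begin{equation}\label{beta}
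 \frac{\E z^{j+1}}{\E z^j}=\frac{2(n+1-j)}{n-2j},\qquad l_{j+1}-l_j=\frac2{n-2j}-\frac1{n+1-j}.
\end{equation}
In particular, $\sigma=n(n+2)/\E z^2=(n-2)c_n$. Define
\[
 \phi=gZ_1,\qquad g=c_n\Bigl(\frac z2+\log z\Bigr)+\text{const},\qquad \E g=0.
\]
Since $Z_1$ is a multiple of $x_1z^{-n/2}$, differentiation gives
\[
 -\Delta\phi-V\phi=-Z_1\Delta g-2\nabla g\cdot\nabla Z_1=c_n\Bigl(n-2-\frac{4(n+1)}{z^2}\Bigr)Z_1=(\sigma-V)Z_1.
\]
Moreover, $\phi=O(|x|^{3-n})$ belongs to $X_+$. Thus $(\phi,0)$ solves \eqref{lin} with $F=T_0((\sigma-V)Z_1)$. By \eqref{m1} and dominated convergence, $\mathcal E/h\to F$ in $X_+$. Hence \eqref{first} gives
\begin{equation}\label{conv}
 \psi/h\to\phi\quad\text{in }X_+,\qquad a/h\to0.
\end{equation}

The function $v=T(w_+^p)=w-\sum a_iZ_i$ satisfies $-\Delta v-b\cdot\nabla v=w_+^p(\cdot-he_1)$. We may take $q_+<n$, so that $(1+|x|)^{1-n}\in L^{q_+'}$. This permits testing the equation with $Z_0$, and we obtain
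\[
 A_0=\int(W^p+pW^{p-1}\psi+N)\,Z_0(\cdot+he_1)-\int(v-W)\,b\cdot\nabla Z_0.
\]
We use the identities
\[
 \tfrac12p_S(p_S-1)W^{p_S-2}Z_0=V\tau,\qquad \partial_1Z_0=\bigl(1+\tfrac n2\tau\bigr)Z_1,\qquad \int W^{p_S}\partial_1^2Z_0=-\int VZ_1^2.
\]
Taylor's formula, \eqref{N}, \eqref{conv} and $\varepsilon\le h^3$ then give
\[
 \frac{A_0}{h^2}\to J:=\int(V-\sigma)\phi\,\partial_1Z_0+\int V\tau\phi^2-\frac12\int VZ_1^2.
\]
Equivalently,
\[
 \frac J{\int VZ_1^2}=\E\Bigl[\Bigl(1-\frac{(n-2)z^2}{4(n+1)}\Bigr)\Bigl(1+\frac n2\tau\Bigr)g\Bigr]+\E[\tau g^2]-\frac12.
\]
Integration by parts in $y$ yields
\[
 \E[\tau g^2]=\frac4{n+2}\E[y(1-y)g\,\partial_yg]=-\frac n{2(n+1)}\E\Bigl[\Bigl(z+1-\frac2z\Bigr)g\Bigr].
\]
Therefore
\[
 \frac J{\int VZ_1^2}=\frac{\E[Qg]}{n+1}-\frac12,\qquad Q=\frac{(n-2)^2}8z^2-\frac{n^2}4z-\frac{n^2-2}2+\frac{n(n+2)}z.
\]
By \eqref{beta}, the four terms of $Q$ have means $\frac{(n-2)(n+1)}2$, $-\frac{n(n+1)}2$, $-\frac{n^2-2}2$ and $\frac{n(n+2)}2$, and
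\[
 \E Q=0,\qquad \frac12\E[Qz]=\frac32+\frac1n+\frac{15}{n-4}-\frac6{n-2},\qquad \E[Q\log z]=\frac12-\frac1n.
\]
It follows that
\[
 \frac J{\int VZ_1^2}=\frac{n(n+2)}{4(n+1)^2}\Bigl(\frac{15}{n-4}-\frac6{n-2}-\frac2{n(n+2)}\Bigr)>0.\qedhere
\]
\end{proof}

\subsection{The ring shrinks.}
The expansion above does not determine the sign of $b_2$ when $k>0$. We find it by moving planes, in the integral form of Chen, Li and Ou \cite{CLO}.

\begin{lemma}\label{shrink}
Suppose that $\theta$ is small, $kh=2\pi/m$, $b_1>0$ and $a=0$. Then $\mu>0$.
\end{lemma}

\begin{proof}
Since $a=0$, we have $w=T(w^p)>0$, and \eqref{ring} holds. Suppose that $\mu\le0$, and consider only times $t\in(\inf I,0]$. Then $\lambda(t)\le1$. Put $R=1/k$ and $W_j(t)=\lambda(t)^{-\kappa}W\circ M_{j,t}$. This bubble has scale $\lambda(t)$, and its center is at distance $\lambda(t)R$ from $-Re_2$. Also $\|u_j(t)-W_j(t)\|_{q,\infty}\le\|\psi\|_X$.

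For $\ell\ge-R/2$, let $\Sigma_\ell=\{x_2>\ell\}$, and let $u_j^\ell$ be the reflection of $u_j$ in $\partial\Sigma_\ell$. Define
\[
 D_\ell=D_\ell(j,t)=\{x\in\Sigma_\ell:u_j>u_j^\ell\},\qquad d_\ell=\sup_{j,t}\|(u_j-u_j^\ell)\one_{D_\ell}\|_{q,\infty}<\infty.
\]
By \eqref{ring}, in $\Sigma_\ell$ the difference $u_j-u_j^\ell$ is the Dirichlet heat potential of $u_{j-1}^p-(u_{j-1}^\ell)^p$. Its kernel is positive and at most $G$. Lemma~\ref{pot2} and H\"older's inequality give
\[
 d_\ell\le C\Bigl(\|\psi\|_X+\sup_{j,t}\|W_j\one_{D_\ell}\|_q\Bigr)^{p-1}d_\ell.
\]
Thus $d_\ell=0$ whenever the supremum on the right is small. This holds for large $\ell$. The set of $\ell$ with $d_\ell=0$ is closed, and we show that it is open in $[-R/2,\infty)$.

Let $d_{\ell_0}=0$. There are times arbitrarily close to $\inf I$ at which the center of $W_{j-1}$ lies in $\{x_2<-3R/4\}$. This follows from $\lambda\to0$ if $\mu<0$, and from $b_1>0$ if $\mu=0$. At such times, $u_{j-1}$ is strictly larger at the center than at its mirror image, since $R$ is large and $\|\psi\|_\infty$ is small. Hence $u_j<u_j^{\ell_0}$ in $\Sigma_{\ell_0}$ at all times.

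Consequently, $\|W_j\one_{D_\ell}\|_q\to0$ as $\ell\to\ell_0$, uniformly on compact time intervals. If $\mu=0$, the solution is periodic in time, so this covers all times. If $\mu<0$, then $\|W_j\one_{\Sigma_{-R/2}}\|_q\to0$ as $t\downarrow\inf I$. In both cases, $d_\ell=0$ for $\ell$ near $\ell_0$.

We conclude that $d_{-R/2}=0$. For $j=0$ and $t=0$, this gives $w(0)\le w(-Re_2)$. This is impossible, since $w$ is uniformly close to $W$ and $R$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Write $b=h(\sigma e_1+\beta)$. By Lemma~\ref{signs}(b), there is $\nu\in(0,\sigma/2)$ such that $A_0>0$ whenever $k=0$, $h$ is small, $\varepsilon\le h^3$ and $\beta\in[-\nu,\nu]^2$. Choose $h_0$ small, and then let $0<\varepsilon\le h_0^3$ be small. Consider the box
\[
 \varepsilon^{3/2}\le h\le h_0,\qquad |\beta_1|\le\nu,\qquad |\beta_2|\le\nu.
\]
For $k=0$, Lemma~\ref{signs} gives
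\[
 A_0<0\ \text{ if }h=\varepsilon^{3/2},\qquad A_0>0\ \text{ if }h=h_0,\qquad \pm A_i>0\ \text{ if }\beta_i=\pm\nu\quad(i=1,2).
\]
By Lemma~\ref{red} and compactness, the same signs hold with $k=2\pi/(mh)$ for all large $m$. The Poincar\'e--Miranda theorem gives a point of the box at which $a=0$. By Lemma~\ref{shrink}, $\mu>0$.

Translate the point $(x_0,\frac1{2\mu})$ to the origin, and denote the functions \eqref{ring} by $U_j$. They are defined for $t<0$, their scale is $\sqrt{2\mu|t|}$, and they satisfy \eqref{P1} there. Since $\varphi_j=jkh+\frac{kb_1}\mu\log\lambda$, property \eqref{P2} holds with $L=\exp(2\pi\mu/(kb_1))$. Property \eqref{P3} holds because $w$ is positive, Lipschitz and in $L^{q,\infty}$.

It remains to continue $U$ to $t>0$. Put
\[
 \zeta_j=\int_0^\infty e^{s\Delta}U_{j-1}^p(-s)\dd s.
\]
We have $W^p\in L^1$ and $\|w^p-W^p\|_{q/p,\infty}\le C\|\psi\|_X$. Thus Lemma~\ref{pot2} applies with
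\[
 A=C,\qquad B=C\bigl(\mu^{\frac{n-2-\kappa}2}+\|\psi\|_X\bigr).
\]
Hence $\|\zeta_j\|_{q,\infty}$ is as small as we wish if $h_0$ is small and $m$ is large. For $t>0$, solve
\[
 U_j(t)=e^{t\Delta}\zeta_j+\int_0^te^{(t-s)\Delta}U_{j-1}^p(s)\dd s
\]
by monotone iteration from zero, using the norm
\[
 \|U\|_\sharp=\sup_{j,\ t>0}\bigl(\|U_j(t)\|_{q,\infty}+t^{\kappa/2}\|U_j(t)\|_\infty\bigr).
\]
The right-hand side has norm at most $C\max_j\|\zeta_j\|_{q,\infty}+C\|U\|_\sharp^p$, with $C$ independent of $m$. This follows from Lemma~\ref{pot2} and, for the supremum norm, from splitting the integral at $t/2$. The iterates therefore remain bounded. Each satisfies \eqref{P2}, and their limit is the required continuation.
\end{proof}

\section{Entire solutions and fast blow-up}\label{s5}
Let $U$ be a peaking solution. For $0<\vartheta<1$, let $v^\vartheta$ be the maximal $L^\infty$ solution of the Cauchy problem with $v^\vartheta(-1)=\vartheta U(-1)$.

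\begin{lemma}\label{global}
The solution $v^\vartheta$ is global and bounded, and $\|v^\vartheta(t)\|\le C|t|^{-\kappa/2}$ with $C$ independent of $\vartheta$. Moreover,
\[
 \sup_{-1/2<t<0}\|v^\vartheta(t)\|\to\infty\qquad(\vartheta\uparrow1).
\]
\end{lemma}

\begin{proof}
Picard iteration and \eqref{P1} give $v^\vartheta\le\vartheta U$ on the existence interval. In particular, this interval contains $[-1,0)$. Set
\[
 v^i(x,t)=L^{-i\kappa}v^\vartheta(L^{-i}x,L^{-2i}t),
\]
extended by zero for $t<-L^{2i}$. For $t<0$, \eqref{P2} and Duhamel's formula give
\[
 v^i\le\vartheta U,\qquad v^i_j\le CL^{-i\kappa}+G*(v^i_{j-1})^p.
\]
By Fatou's lemma, with $U$ as a majorant, $\bar v=\limsup_iv^i$ satisfies $\bar v_j\le G*\bar v_{j-1}^p$. Starting from $\bar v\le\vartheta U$, we get $\bar v\le\vartheta^{p^l}U$ for every $l$. Hence $\bar v=0$.

The functions $v^i(\cdot,-1)$ are equicontinuous by parabolic estimates, and uniformly small at infinity by \eqref{P3}. Thus $\|v^i(-1)\|\to0$. Comparison with $y'=y^p$ shows that $v^i$ exists up to time $1$ for large $i$. Therefore $v^\vartheta$ exists beyond $t=0$, and the bound $v^\vartheta\le U$ shows that it is global and bounded. The last assertion follows from continuous dependence on compact subintervals of $[-1,0)$.
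\end{proof}

A solution for $n=1$ is also a solution for $n=2$. We may therefore assume $n\ne2$, and take $U$ from Proposition~\ref{prop1} or Proposition~\ref{prop2}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Define $\varrho=\varrho(\vartheta)$ by $\varrho^{-\kappa}=\sup_t\|v^\vartheta(t)\|$. By Lemma~\ref{global}, $\varrho\to0$ as $\vartheta\uparrow1$. Choose $(x_\vartheta,t_\vartheta)$ at which some component is at least $\frac12\varrho^{-\kappa}$. The same lemma gives $|t_\vartheta|\le C\varrho^2$. The solutions
\[
 \varrho^\kappa v^\vartheta(x_\vartheta+\varrho x,\varrho^2t),\qquad t>-\varrho^{-2},
\]
are bounded by $\min\{1,C|t|^{-\kappa/2}\}$. Each has a component that is at least $\frac12$ at a point $(0,t)$ with $|t|\le C$. A subsequence converges to a nonzero classical entire solution $u$ with the stated bound.

If some $u_j$ vanished at a point, the strong maximum principle would make it vanish at all earlier times. By the equations, so would all the other components, and uniqueness for the Cauchy problem would give $u\equiv0$. Hence $u$ is positive.
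\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (i) follows from \eqref{P1}--\eqref{P3}, and part (ii) from Lemma~\ref{global}.

For (iii), let $t_i=1-2^{-i}$, $i\ge1$. Choose $\vartheta_i$ and $s_i\in(-\frac12,0)$ with $\|v^{\vartheta_i}(s_i)\|\ge2^{\kappa}i(1+\Phi(t_i))$. Put
\[
 \varrho_i^2=\frac{1+s_i}{t_i}\in\bigl[\tfrac12,2\bigr],\qquad w^i(x,t)=\varrho_i^\kappa v^{\vartheta_i}(\varrho_ix,-1+\varrho_i^2t).
\]
Each $w^i$ is a solution with components in $C([0,1];C_0(\R^n))$, and
\begin{equation}\label{blocks}
 \|w^i(t_i)\|\ge i(1+\Phi(t_i)),\qquad \|w^i(t)\|\le C(t_i-t)^{-\kappa/2}\quad(0\le t<t_i).
\end{equation}

We choose points $y_i$ inductively, and let $u^i$ be the solution with initial data $\sum_{l\le i}w^l(\cdot-y_l,0)$, with $u^0=0$. Suppose that $u^{i-1}$ exists on $[0,1]$. As $|y_i|\to\infty$, the sum $u^{i-1}+w^i(\cdot-y_i)$ solves the system up to an error that tends to zero uniformly on $\R^n\times[0,1]$. By Gronwall's inequality, we can choose $y_i$ so that $u^i$ exists on $[0,1]$ and
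\[
 \|u^i(t)\|\le\max\{\|u^{i-1}(t)\|,\|w^i(t)\|\}+2^{-i}\qquad(0\le t\le1).
\]
Thus $\|u^i(t)\|\le1+\sup_l\|w^l(t)\|$. By \eqref{blocks}, the right-hand side is bounded on $[0,T]$ for each $T<1$.

The sequence $u^i$ is increasing, so it converges to a classical solution $u$ that is bounded on $\R^n\times[0,T]$ for each $T<1$. By comparison, $u\ge w^i(\cdot-y_i)$. Hence $\|u(t_i)\|\ge i(1+\Phi(t_i))$ for every $i$, which proves (iii).
\end{proof}

\end{document}
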